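\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\arabic*),leftmargin=*,topsep=4pt}

\newcommand{\Cand}{\mathcal{C}}
\newcommand{\Bal}{\mathcal{A}}
\newcommand{\Com}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\title{Characterizations of Sequential Committee Rules\\ without Continuity or Non-Imposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many committee voting rules fill one seat at a time with a candidate of highest score. For approval ballots, Dong and Lederer characterized a large class of such rules by five axioms: consistent committee monotonicity, anonymity, neutrality, continuity, and non-imposition. We show that the first three axioms already force the scoring structure, for every finite set of ballots. A rule that satisfies them agrees with a sequential rule with lexicographically ordered scores whenever it excludes some candidate from all winning committees. Continuity holds exactly if the scores can be taken real, and non-imposition holds exactly if no step is trivial. We further show that rules with a symmetric consistent generator have such a representation for all committee sizes, whereas neutrality of the rule alone does not guarantee one. Finally, we give a characterization without neutrality, in which non-imposition is extended to ties.
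\end{abstract}

\section{Introduction}

Shortlists, waiting lists, and lists of recommendations are usually built one entry at a time, so that a longer list extends a shorter one. In approval-based committee (ABC) voting, the standard rules for this purpose are greedy. They repeatedly add a candidate who is worth the most to the voters, given the candidates chosen so far. Sequential Thiele rules are the best known examples \cite{LS23}.

An axiomatic characterization explains which principles commit us to a rule of this form. Dong and Lederer \cite{DL23} gave such a result based on \emph{consistent committee monotonicity}, which asks that committees grow by single candidates and that two electorates that agree on an addition still make it when they vote together. They call a rule \emph{proper} if it is anonymous, neutral, continuous, and non-imposing. Their main theorem identifies the proper and consistently committee monotone ABC voting rules as the step-dependent sequential scoring rules.

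Properness is a real restriction. Continuity excludes rules that break ties by a second score, as well as the sequential leximin rule. Non-imposition excludes rules that leave some seat undecided, and it is suggested in \cite[Remark~3]{DL23} that a characterization without it may be possible. Both axioms are central to the proof in \cite{DL23}. A rule reveals how it extends a committee only in profiles where this committee wins, and these two axioms supply such profiles. The aim of this paper is to determine what remains true without them.

\paragraph{Our Contribution.}
We work with an arbitrary finite set of ballots, which covers approval ballots, rankings, weak orders, and grades. Our results are stated for \emph{sequential gain rules}. In these rules, every ballot assigns a gain to every possible addition to the current committee, and the candidates with maximal total gain are added. Gains may be vectors, which are compared lexicographically.

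Our main result (Theorem~\ref{thm:main}) assumes only anonymity, neutrality, and consistent committee monotonicity. Let the \emph{horizon} $r$ of a rule be the largest committee size at which it ever excludes a candidate from all winning committees. We show that the rule coincides with a sequential gain rule with neutral gains for all sizes up to $r+1$. The rule is continuous if and only if the gains can be taken real, and it is non-imposing if and only if $r=m-1$, where $m$ is the number of candidates. This yields an exact characterization without continuity (Corollary~\ref{cor:main}). The main theorem of \cite{DL23} is the special case of approval ballots, real gains, and $r=m-1$.

Two further results concern the sizes beyond the horizon, and thus the question of \cite[Remark~3]{DL23}. If the additions themselves are chosen anonymously and neutrally, we obtain an exact characterization for all sizes with neither continuity nor non-imposition (Theorem~\ref{thm:symmetric}). If only the outcomes are neutral, the expected characterization is false. For every $m\geq3$, some ABC voting rule satisfies all five axioms except non-imposition and is not a sequential valuation rule (Theorem~\ref{thm:veto}). Finally, neutrality can be dropped when every tie is attainable (Theorem~\ref{thm:nonneutral}). Table~\ref{tab:overview} summarizes the positive results.

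\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Further assumptions & Representation & Result\\
\midrule
Neutral, non-imposing, continuous & Neutral, non-degenerate, real gains & \cite{DL23} (approval ballots)\\
Neutral, non-imposing & Neutral, non-degenerate gains & Corollary~\ref{cor:main}\\
Neutral, continuous & Neutral, real gains up to size $r+1$ & Theorem~\ref{thm:main}\\
Neutral & Neutral gains up to size $r+1$ & Theorem~\ref{thm:main}\\
Symmetric generator & Neutral gains & Theorem~\ref{thm:symmetric}\\
Fully non-imposing, continuous & Real gains & Theorem~\ref{thm:nonneutral}\\
\bottomrule
\end{tabular}
\caption{Representations of anonymous and consistently committee monotone rules.}
\label{tab:overview}
\end{table}

\paragraph{Related Work.}
The closest work is \cite{DL23}. From it we take the model, the central axiom, and the idea of completing a generator function by adding a symmetric profile that makes a given committee win. There, all steps are completed first, using continuity and non-imposition, and the scores are found afterwards. We alternate between these two tasks and use the scores of the earlier steps to construct the profiles needed for the next one.

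For a single decision, lexicographic scores in the absence of continuity go back to Smith \cite{Smi73} and Young \cite{You75}. Myerson \cite{Mye95} treated abstract ballots under continuity, and Pivato \cite{Piv13} removed continuity by allowing scores in an ordered group. Proposition~\ref{prop:single} below is a version of Pivato's theorem and is not new. Our result without neutrality relies on a representation theorem of Gilboa and Schmeidler \cite{GS03}.

Rules that maximize a score over all committees are characterized by Lackner and Skowron \cite{LS21} and by Dong and Lederer \cite{DL24}, with consistency imposed on whole committees. Sequential rules in rank aggregation are characterized in \cite{FBC14,BBP23,Led26}. There, the order of selection is part of the output and selected candidates are deleted from the ballots, whereas we observe only unordered committees. Aziz, Guo, and Lederer \cite{AGL26} characterize sequential veto rules by a proportionality axiom and a different strengthening of committee monotonicity.

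\section{The Model}

Let $\Cand$ be a set of $m\geq2$ candidates, and let $\Bal$ be a finite non-empty set of \emph{ballots} on which the permutations of $\Cand$ act. \emph{Approval ballots} are the non-empty subsets of $\Cand$. A \emph{profile} $A$ assigns a ballot $A_i$ to each voter $i$ of a finite non-empty electorate $N_A\subseteq\mathbb{N}$. We write $A+A'$ for the union of profiles with disjoint electorates, $jA$ for $j$ disjoint copies of $A$, and $\tau A$ for the profile obtained by applying a permutation $\tau$ of $\Cand$ to every ballot. Whenever only the ballot counts matter, we rename voters to make summands disjoint.

Let $\Com_k$ be the set of \emph{committees} of size $k$, i.e., of $k$-element subsets of $\Cand$, and let $W^x=W\cup\{x\}$. A \emph{committee voting rule} $f$ maps each profile $A$ and each $k\in\{0,\dots,m\}$ to a non-empty set $f(A,k)\subseteq\Com_k$. For approval ballots, it is called an \emph{ABC voting rule}. We use the following axioms.
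\begin{itemize}
\item \emph{Anonymity:} $f(A,k)$ does not change when the voters are renamed.
\item \emph{Neutrality:} $f(\tau A,k)=\{\tau W\colon W\in f(A,k)\}$ for all $A$, $k$, and permutations $\tau$ of $\Cand$.
\item \emph{Continuity:} if $|f(A,k)|=1$, then for every $A'$ there is $j\in\mathbb{N}$ with $f(jA+A',k)=f(A,k)$.
\item \emph{Non-imposition:} for every committee $W$, there is $A$ with $f(A,|W|)=\{W\}$.
\end{itemize}
These are the definitions of \cite{DL23}. We call $f$ \emph{strongly continuous} if for all $A$, $A'$, and $k$, there is $j\in\mathbb{N}$ with $f(jA+A',k)\subseteq f(A,k)$. This is the version of continuity in \cite{DL24}.

\begin{definition}
The \emph{horizon} of $f$ is the largest $k$ such that, for some profile $A$, some candidate belongs to no committee in $f(A,k)$.
\end{definition}

The horizon always lies in $\{0,\dots,m-1\}$. Above it, every candidate is in some winning committee, however the voters vote.

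\subsection{Consistent Committee Monotonicity}

A \emph{generator function} $g$ maps each profile $A$ and committee $W\neq\Cand$ to a possibly empty set $g(A,W)\subseteq\Cand\setminus W$. It \emph{generates} $f$ if, for all $A$ and $k\geq1$, we have $g(A,W)\neq\emptyset$ for every $W\in f(A,k-1)$ and
\[
f(A,k)=\{W^x\colon W\in f(A,k-1),\ x\in g(A,W)\}.
\]

\begin{definition}[\cite{DL23}]
A generator function $g$ is \emph{consistent} if $g(A+A',W)=g(A,W)\cap g(A',W)$ for all disjoint $A,A'$ and all $W$ for which both sides are non-empty. A rule is \emph{consistently committee monotone} if some consistent generator function generates it.
\end{definition}

We call $g$ \emph{complete} if its values are never empty. We call it \emph{symmetric} if it ignores the names of the voters and satisfies $g(\tau A,\tau W)=\tau g(A,W)$ for all $A$, $W$, and $\tau$. A generator of an anonymous and neutral rule need not be symmetric, since tied committees may share extensions and so hide each other's choices.

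\subsection{Sequential Gain Rules}\label{sec:rules}

We order $\R^d$ lexicographically. A \emph{gain function} $u$ assigns a vector $u(b,W,x)\in\R^d$ to each ballot $b$, committee $W$, and candidate $x\notin W$. Let $u(A,W,x)=\sum_{i\in N_A}u(A_i,W,x)$, and let $g_u(A,W)$ be the set of candidates $x\notin W$ that maximize this sum. The rule $f_u$ generated by $g_u$ is a \emph{sequential gain rule}.

We call $u$ \emph{real} if $d=1$, and \emph{neutral} if $u(\tau b,\tau W,\tau x)=u(b,W,x)$ for all $b$, $W$, $x$, and $\tau$. \emph{Step $k$} of $u$ is its restriction to committees $W\in\Com_{k-1}$. Steps can be specified separately, since appending zero coordinates changes nothing. A step is \emph{trivial} if $g_u(A,W)=\Cand\setminus W$ throughout this step. Step $m$ is always trivial, and $u$ is \emph{non-degenerate} if no other step is.

Since gains are additive, $g_u$ is consistent and $f_u$ is anonymous. If $u$ is neutral, then $g_u$ is symmetric and $f_u$ is neutral. If $u$ is real, then $g_u(jA+A',W)\subseteq g_u(A,W)$ for all $W$ once $j$ is large, so $f_u$ is strongly continuous. Two subclasses connect these rules to \cite{DL23}.
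\begin{itemize}
\item \emph{Sequential valuation rules} have gains of the form $u(b,W,x)=v(b,W^x)$. In \cite{DL23}, $v$ is real.
\item \emph{Sequential counting rules} are defined for approval ballots by $u_h(b,W,x)=h(|b\cap W^x|,|W^x|,|b|)$, where $h$ is any function with values in $\R^d$.
\end{itemize}
For example, $h(x,y,z)=\sum_{i=1}^x 1/i$ gives sequential proportional approval voting. If $h(x,y,z)\in\R^m$ consists of $x$ ones followed by zeros, we get the sequential leximin rule. This rule is not continuous: the ballots $\{a\}$ and $\{a,b\}$ elect $\{a,b\}$, but any number of copies of them together with one ballot $\{c\}$ elect $\{a,c\}$.

\begin{proposition}\label{prop:approval}
For approval ballots, the following statements hold.
\begin{enumerate}
\item Every $u_h$ is neutral. For every neutral $u$ with values in $\R^d$, there is $h$ with values in $\R^d$ such that $g_u=g_{u_h}$.
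\item Step $y$ of $u_h$ is non-trivial if and only if $h(x,y,z)\neq h(x-1,y,z)$ for some $x,z$ with $1\leq x\leq y$ and $x\leq z\leq m-1-y+x$.
\end{enumerate}
\end{proposition}

The proof is in the appendix. The step-dependent sequential scoring rules of \cite{DL23} are defined by a real $h$ that meets the condition in (2) for all $y<m$. They are therefore exactly the ABC voting rules $f_u$ with $u$ neutral, non-degenerate, and real.

\section{Characterizations of Sequential Gain Rules}

We recover a gain function from a rule one step at a time. This takes three propositions. The first two are sketched here and proved in full in the appendix.

The first proposition shows that neutral gains let us steer any profile towards any committee without favoring a candidate outside of it. A profile is \emph{$W$-symmetric} if its ballot counts are invariant under all permutations that fix every member of $W$. Such a profile is $W'$-symmetric for every $W'\supseteq W$. For neutral gains, it thus gives the same gain at $W'$ to all candidates outside of $W'$.

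Fix a neutral gain function $u$. Let $\sigma=(c_1,\dots,c_k)$ be a sequence of distinct candidates and let $W_i=\{c_1,\dots,c_i\}$. A profile $A$ \emph{follows} $\sigma$ if $g_u(A,W_{i-1})=\{c_i\}$ for every non-trivial step $i\leq k$. Sums of such profiles follow $\sigma$ as well. If $A$ follows $\sigma$, then $W_k\in f_u(A,k)$, and $W_k$ is the only winner if steps $1,\dots,k$ are non-trivial. Finally, we define
\[
\bar u(b,W,x)=\sum_{y\notin W}\bigl(u(b,W,x)-u(b,W,y)\bigr).
\]
This gain function is neutral and satisfies $g_{\bar u}=g_u$. Let $\Lambda_k$ be the set of all values $\bar u(A,W,x)$, where $A$ is a profile, $W\in\Com_{k-1}$, and $x\notin W$.

\begin{proposition}\label{prop:steer}
Let $u$ be a neutral gain function.
\begin{enumerate}
\item For $1\leq k<m$, the set $\Lambda_k$ is an additive group. It equals $\{0\}$ if and only if step $k$ is trivial.
\item Let $1\leq k<m$, $\lambda\in\Lambda_k$, $W\in\Com_{k-1}$, and $x\notin W$. There is a $W^x$-symmetric profile $L=L(\lambda,W,x)$ such that $u(L,W,x)-u(L,W,y)=(m-k-1)!\,\lambda$ for all $y\notin W^x$.
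\item Let $\sigma$ be an ordering of a committee $W\neq\Cand$, and let $A^1,\dots,A^t$ be profiles, where $t\geq0$. There is a $W$-symmetric profile $B$ such that $B,A^1+B,\dots,A^t+B$ all follow $\sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}[Proof Sketch]
The profile $L$ is a sum of permuted copies of a profile that attains $\lambda$. A multiple of every possible deficit in step $k$ lies in $\Lambda_k$, so some profile $L$ overcomes it, even when gains are lexicographic. For (3), we correct the steps from last to first. By symmetry, no correction disturbs a later step.
\end{proof}

The second proposition describes a single step. It is essentially due to Pivato \cite{Piv13}; we include a short proof to keep the paper self-contained.

\begin{proposition}\label{prop:single}
Let $k<m$ and let $g$ be a complete, consistent, and symmetric generator function defined on the committees in $\Com_k$. There is a neutral gain function $u$ with $g(A,W)=g_u(A,W)$ for all $A$ and all $W\in\Com_k$.
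\end{proposition}
\begin{proof}[Proof Sketch]
We average a profile over the permutations that fix all members of $W^x$. This average serves as the score of $x$. Consistency orders the space of these averages, and a finite-dimensional ordered space embeds into $\R^d$.
\end{proof}

The third proposition is the induction step.

\begin{proposition}\label{prop:extend}
Let $f$ be generated by a consistent generator function $g$. Let $k<m$ and let $u$ be a neutral gain function such that $f$ and $f_u$ agree for all sizes up to $k$. Assume that
\begin{enumerate}[label=(\alph*)]
\item $f$ is anonymous and neutral, and steps $1,\dots,k$ of $u$ are non-trivial, or
\item $g$ is symmetric.
\end{enumerate}
Then step $k+1$ of $u$ can be redefined such that $u$ remains neutral and $f$ and $f_u$ also agree for size $k+1$.
\end{proposition}
\begin{proof}
For $W\in\Com_k$, let $D_W$ be the set of profiles that follow some ordering of $W$. Membership in $D_W$ depends only on the ballot counts, and $\tau D_W=D_{\tau W}$. For $A\in D_W$, we have $W\in f(A,k)$ and hence $g(A,W)\neq\emptyset$. Moreover, for such $A$, the set $g(A,W)$ depends only on the ballot counts and $g(\tau A,\tau W)=\tau g(A,W)$. In case (b), this is assumed. In case (a), it is inherited from $f$, because $f(A,k)=\{W\}$ and thus $g(A,W)=\{x\notin W\colon W^x\in f(A,k+1)\}$.

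In particular, $g(B,W)=\Cand\setminus W$ for every $W$-symmetric $B\in D_W$. For such $B$ and every profile $A$ disjoint from it, consistency gives
\begin{equation}\label{eq:cancel}
g(A+B,W)=g(A,W)\qquad\text{if } W\in f(A,k)\cap f(A+B,k).
\end{equation}

Call $B$ an \emph{escort} for $(A,W)$ if $B$ is $W$-symmetric and both $B$ and $A+B$ lie in $D_W$. Every pair $(A,W)$ has an escort by Proposition~\ref{prop:steer}(3), and we set $\hat g(A,W)=g(A+B,W)$. To see that this is well-defined, let $B$ and $B'$ be escorts. By Proposition~\ref{prop:steer}(3), there is a $W$-symmetric $B''$ such that $B+B''$, $B'+B''$, and $A+B+B'+B''$ lie in $D_W$. Applying \eqref{eq:cancel} twice yields
\[
g(A+B,W)=g(A+B+B'+B'',W)=g(A+B',W).
\]

The function $\hat g$ is complete and depends only on the ballot counts. It is symmetric because $\tau B$ is an escort for $(\tau A,\tau W)$. For consistency, consider disjoint profiles $A$ and $A'$, and fix one ordering $\sigma$ of $W$. Choose $W$-symmetric profiles $B$ and $B'$ such that $B$, $A+B$, $B'$, and $A'+B'$ follow $\sigma$. Then $B+B'$ is an escort for $(A+A',W)$. If $\hat g(A,W)$ and $\hat g(A',W)$ intersect, the consistency of $g$ shows that
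\[
\hat g(A+A',W)=g\bigl((A+B)+(A'+B'),W\bigr)=\hat g(A,W)\cap\hat g(A',W).
\]

Finally, \eqref{eq:cancel} implies that $\hat g(A,W)=g(A,W)$ whenever $W\in f(A,k)$. This includes the profiles in which $W$ is tied with other committees. Hence, $f(A,k+1)=\{W^x\colon W\in f_u(A,k),\ x\in\hat g(A,W)\}$ for all $A$. Proposition~\ref{prop:single}, applied to $\hat g$, provides the required step.
\end{proof}

To discuss continuity, we need one more definition. The \emph{leading coordinate} of a non-trivial step $k$ is the first coordinate in which some element of $\Lambda_k$ is non-zero. Let $u^0$ be the real gain function that equals the leading coordinate of $\bar u$ in each non-trivial step and is zero in each trivial step. It is neutral, and $g_u(A,W)\subseteq g_{u^0}(A,W)$ because all earlier coordinates of $\bar u$ vanish. Since $\sum_{x\notin W}u^0(A,W,x)=0$, the functions $u$ and $u^0$ have the same trivial steps.

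\begin{theorem}\label{thm:main}
Let $f$ be an anonymous, neutral, and consistently committee monotone committee voting rule with horizon $r$.
\begin{enumerate}
\item There is a neutral gain function $u$, whose non-trivial steps are exactly $1,\dots,r$, such that $f(A,k)=f_u(A,k)$ for all profiles $A$ and all $k\leq r+1$. The rule $f_u$ also has horizon $r$.
\item $f$ is continuous if and only if $u$ can be chosen real.
\item $f$ is non-imposing if and only if $r=m-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We start with $u=0$, for which $f$ and $f_u$ agree for size $0$. We apply Proposition~\ref{prop:extend}(a) for $k=0,1,\dots$ until it produces a trivial step $t$. This happens for $t=m$ at the latest. Then $f$ and $f_u$ agree up to size $t$, and the non-trivial steps are $1,\dots,t-1$.

By Proposition~\ref{prop:steer}(3), every committee of size $k<t$ is the unique winner for some profile. On the other hand, step $t$ extends each winner of size $t-1$ by each remaining candidate, so the winners of size $t$ always cover $\Cand$. For both rules, this persists for larger sizes, since every winner is contained in a winner of the next size. Hence, both rules have horizon $t-1$, which proves (1). If $r=m-1$, we have just seen that every committee $W\neq\Cand$ can win uniquely, and $\Cand$ always does. Conversely, a unique winner of size $m-1$ excludes a candidate. This proves (3).

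For (2), note that $|f(A,k)|=1$ is only possible if $k\leq r$ or $k=m$. For these sizes, $f$ agrees with $f_u$. Thus, $f$ is continuous if $u$ is real.

Now let $f$ be continuous. Fix a step $k\leq r$ and let $q$ be its leading coordinate. We claim that $\lambda_q\neq0$ for every non-zero $\lambda\in\Lambda_k$. Otherwise, since $\Lambda_k$ is a group, it contains elements $\lambda>0$ and $\mu$ with $\lambda_q=0<\mu_q$. Then $j\lambda<\mu$ for all $j\in\mathbb{N}$. Choose $W\in\Com_{k-1}$, an ordering $\sigma$ of $W$, and distinct $x,y\notin W$. By Proposition~\ref{prop:steer}, there is a $W$-symmetric profile $B$ such that
\[
A=L(\lambda,W,x)+B\qquad\text{and}\qquad A'=L(\mu,W,y)+B
\]
follow $\sigma$. Then $f(A,k)=\{W^x\}$. For every $j$, the profile $jA+A'$ follows $\sigma$, so $W$ is its only winner of size $k-1$. At $W$, the gain of $y$ exceeds that of $x$ by $(m-k-1)!\,(\mu-j\lambda)>0$. Thus, $W^x\notin f(jA+A',k)$ for all $j$, which contradicts continuity.

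By the claim, every element of $\Lambda_k$ has the sign of its $q$-th coordinate. This applies to all differences $\bar u(A,W,x)-\bar u(A,W,y)$ in step $k$. Hence, $g_u=g_{u^0}$ and we can replace $u$ by $u^0$.
\end{proof}

In particular, $f(A,k)=f_u(A,k)$ whenever either side excludes a candidate from all winning committees. For $r=m-1$, the two rules agree for all sizes. Conversely, $f_u$ is non-imposing for every neutral and non-degenerate $u$ by Proposition~\ref{prop:steer}(3), and the other axioms were checked in Section~\ref{sec:rules}. We thus obtain exact characterizations.

\begin{corollary}\label{cor:main}
A committee voting rule is anonymous, neutral, non-imposing, and consistently committee monotone if and only if it equals $f_u$ for a neutral and non-degenerate gain function $u$. Such a rule is continuous if and only if $u$ can be chosen real.
\end{corollary}

By Proposition~\ref{prop:approval}, the continuous case for approval ballots is \cite[Theorem~1]{DL23}. Next, we characterize all rules with neutral gains, including those in which non-trivial steps come after trivial ones.

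\begin{theorem}\label{thm:symmetric}
A committee voting rule is generated by a symmetric and consistent generator function if and only if it equals $f_u$ for a neutral gain function $u$. Such a rule is strongly continuous if and only if $u$ can be chosen real.
\end{theorem}
\begin{proof}
Both ``if'' parts were noted in Section~\ref{sec:rules}. Given a symmetric and consistent generator function, we obtain $u$ by applying Proposition~\ref{prop:extend}(b) for $k=0,\dots,m-1$.

Suppose that $f_u$ is strongly continuous. We show that $f_u=f_{u^0}$. Since $g_u(A,W)\subseteq g_{u^0}(A,W)$ for all $A$ and $W$, we have $f_u(A,k)\subseteq f_{u^0}(A,k)$. Conversely, let $W\in f_{u^0}(A,k)$ with $k<m$, and let $\sigma$ be an order in which $g_{u^0}$ builds $W$ for $A$. By Proposition~\ref{prop:steer}(3), some profile $B$ follows $\sigma$ with respect to $u^0$. For every $j$, the profile $jA+B$ then follows $\sigma$ with respect to $u^0$, and hence with respect to $u$. Thus, $W\in f_u(jA+B,k)$ for all $j$, and strong continuity gives $W\in f_u(A,k)$.
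\end{proof}

\begin{remark}
For sequential Thiele rules, non-imposition reduces to a condition on one voter. An ABC voting rule is \emph{committee separable} \cite{DL23} if the following holds whenever the sets $C_A$ and $C_B$ of candidates approved in disjoint profiles $A$ and $B$ partition $\Cand$: if $W$ wins in $A+B$, then $W\cap C_A$ wins in $A$ and $W\cap C_B$ wins in $B$. Let $f$ be committee separable and as in Theorem~\ref{thm:main}, and suppose that a single ballot $\{c\}$ does not tie all committees of size $1$. Then $r\geq1$, and we claim that $r=m-1$.

Otherwise, take a profile of singleton ballots in which all candidates have distinct positive counts, and let $W$ be a winner of size $r$. Let $B$ consist of the ballots for candidates outside of $W$. Every $W^x$ with $x\notin W$ wins, so separability gives $\{x\}\in f(B,1)$ for all $x\notin W$. Two candidates with different counts are thus tied in step $1$. Hence, a singleton ballot gives equal gains to all candidates, a contradiction. The one-voter condition can therefore replace non-imposition in the characterization of sequential Thiele rules in \cite[Corollary~1]{DL23}.
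\end{remark}

\section{Rules with Asymmetric Generators}

We now turn to generator functions that treat candidates differently. Our first result removes neutrality from the characterization. We call $f$ \emph{fully non-imposing} if every committee $W\neq\Cand$ has an ordering with the following property. For every non-empty $Y\subseteq\Cand\setminus W$, there is a profile $A$ in which each prefix of the ordering is the unique winner of its size and $f(A,|W|+1)=\{W^x\colon x\in Y\}$.

All rules in Corollary~\ref{cor:main} are fully non-imposing. Indeed, for $|W|\leq m-2$, we apply Proposition~\ref{prop:steer}(3) to $\sum_{x\in Y}L(\lambda,W,x)$ for a positive $\lambda\in\Lambda_{|W|+1}$. For $|W|=m-1$, any profile that follows the ordering will do. The next theorem thus covers every rule characterized in \cite{DL23}.

\begin{theorem}\label{thm:nonneutral}
A fully non-imposing committee voting rule is anonymous, continuous, and consistently committee monotone if and only if it equals $f_u$ for a real gain function $u$.
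\end{theorem}
\begin{proof}[Proof Sketch]
Adding many copies of the profile for $Y$ to a profile $A$ makes $W$ win and restricts the next choice to $Y$. As $Y$ varies, these choices reveal a weak order on $\Cand\setminus W$ for each $A$. These orders satisfy the axioms of Gilboa and Schmeidler \cite{GS03}, whose theorem yields the gains. The full proof is in the appendix.
\end{proof}

Our second result shows that an asymmetric generator can produce a neutral rule of a new kind. Consider approval ballots and fix a size $\ell$ with $2\leq\ell<m$. A profile \emph{vetoes} $U\in\Com_\ell$ if more than half of its voters report $\Cand\setminus U$. At most one committee is vetoed. Let $f^\ell(A,\ell)$ be the set of committees in $\Com_\ell$ that $A$ does not veto, and let $f^\ell(A,k)=\Com_k$ for $k\neq\ell$.

\begin{theorem}\label{thm:veto}
Let $m\geq3$, and let $\ell=m-1$ or $6\leq\ell<m$. The ABC voting rule $f^\ell$ is anonymous, neutral, strongly continuous, and consistently committee monotone. It is not a sequential valuation rule, even if valuations may be non-neutral and take values in $\R^d$.
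\end{theorem}
\begin{proof}
Anonymity and neutrality are immediate. If $A$ vetoes $U$, then so does $jA+A'$ for large $j$, which gives strong continuity.

To construct a generator, let $n=m-\ell+1\geq2$. Let $\delta=1$ if $\ell=m-1$ and $\delta=2$ otherwise. Consider the inclusion graph between $\Com_\ell$ and $\Com_{\ell-1}$, and give each edge the weight $\delta/\ell$. Each $U\in\Com_\ell$ then has total weight $\delta$. Each $W\in\Com_{\ell-1}$ has total weight $\delta n/\ell\leq\lfloor n/2\rfloor$, because this weight is $2/\ell$ in the first case and at most $n/3$ in the second. By the integrality of network flows, there is a set of edges in which each $U$ has degree $\delta$ and each $W$ has degree at most $\lfloor n/2\rfloor$. We add an arbitrary edge at each $W$ of degree zero. Let $X_W$ be the set of candidates $x$ for which the edge between $W$ and $W^x$ is selected. Since $1\leq|X_W|\leq n/2$, there is an injection $e_W\colon X_W\to\Cand\setminus(W\cup X_W)$. For $W\in\Com_{\ell-1}$, define
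\[
g(A,W)=\begin{cases}
\{e_W(x)\} & \text{if $A$ vetoes $W^x$ for some $x\in X_W$,}\\
X_W & \text{otherwise.}
\end{cases}
\]
For all other $W$, let $g(A,W)=\Cand\setminus W$. Distinct values of $g(\cdot,W)$ are disjoint, and the profiles with a given value are closed under addition. Hence, $g$ is consistent.

We check that $g$ generates $f^\ell$. This is clear for sizes below $\ell$. The vetoed committee is never produced, since $e_W(x)$ is only added when the vetoed committee is $W^x$. Now suppose that $U\in\Com_\ell$ is not vetoed. If $\ell=m-1$, then $U=W^x$ for some $W$ with $X_W=\{x\}$, so $U$ is produced. Otherwise, $U$ has two selected neighbors. Their union is $U$, so one of them, say $W$, is not contained in a vetoed committee. Then $g(A,W)=X_W$ and $U$ is produced. Finally, every committee of size $\ell+1$ contains one of size $\ell$ that is not vetoed, so all larger committees are produced.

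Assume for contradiction that $f^\ell$ is the sequential valuation rule for some $v$. Let $U\in\Com_\ell$ minimize $v(\Cand,U)$. A single voter with ballot $\Cand\setminus U$ vetoes $U$, although all committees of size $\ell-1$ win. Hence, each $W\subset U$ of size $\ell-1$ has an extension $W^y$ with $v(\Cand\setminus U,W^y)>v(\Cand\setminus U,U)$. We now add a voter with ballot $\Cand$. By the choice of $U$, each such $W^y$ still has a higher total value than $U$, so $U$ does not win. However, only half of the voters now report $\Cand\setminus U$, so $U$ is not vetoed. This is a contradiction.
\end{proof}

\begin{remark}
One might expect that deleting non-imposition from \cite[Theorem~1]{DL23} merely admits trivial steps. Theorem~\ref{thm:veto} refutes this for every $m\geq3$, and for a committee size that does not grow with $m$. By Proposition~\ref{prop:approval}, it also shows that the symmetry of the generator in Theorem~\ref{thm:symmetric} cannot be weakened to anonymity and neutrality of the rule. Finally, $f^\ell$ has horizon $0$, so the case $m=3$ and $\ell=2$ shows that $r+1$ cannot be replaced by $r+2$ in Theorem~\ref{thm:main}.
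\end{remark}

\begin{remark}
Gains cannot be replaced by valuations in Theorem~\ref{thm:nonneutral}. Let $\Cand=\{a,b,c\}$ and always add a most approved candidate, except that $\{c\}$ is extended by a least approved one. This rule has real gains and is fully non-imposing. A single ballot $\{w\}$ elects $w$ and ties both extensions, so any valuation $v$ for this rule values these two pairs equally for this ballot. Now take a profile in which $b$ has more approvals than $c$, and $c$ more than $a$. Adding many ballots $\{a\}$, $\{b\}$, or $\{c\}$ shows that $v$ ranks $\{a,b\}$ above $\{a,c\}$, $\{b,c\}$ above $\{a,b\}$, and $\{a,c\}$ above $\{b,c\}$ in this profile, which is impossible.
\end{remark}

\section{Conclusion}

We have shown that anonymity, neutrality, and consistent committee monotonicity suffice to make a committee voting rule greedy with respect to additive scores, wherever the rule excludes any candidate. This holds for every finite set of ballots. The two remaining axioms of Dong and Lederer have separate roles: continuity makes the scores real, and non-imposition forbids trivial steps. With a symmetric generator, the representation extends to all committee sizes, and neutrality is not needed for continuous rules that can attain all ties.

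We do not give an explicit description of the neutral rules that asymmetric generators can produce above size $r+1$. Theorem~\ref{thm:veto} shows that any such description must go beyond sequential valuation rules. It also remains open which natural axiom singles out the sequential valuation rules among the rules of Theorem~\ref{thm:nonneutral}.

\appendix
\section{Appendix: Proofs}

Throughout the appendix, $E$ denotes the profile in which every ballot is reported once.

\subsection{Proof of Proposition~\ref{prop:approval}}

\begin{proof}
Clearly, $u_h$ is neutral. Consider a ballot $b$ and a committee $W\neq\Cand$, and let $x=|b\cap W|+1$, $y=|W|+1$, and $z=|b|$. The ballot approves $z-x+1$ of the $m-y+1$ candidates outside of $W$. It approves some but not all of them exactly if $x\leq z\leq m-1-y+x$. In this case, the approved and the disapproved candidates differ in gain under $u_h$ by $h(x,y,z)-h(x-1,y,z)$. Otherwise, all candidates have the same gain. Every triple in the range stated in (2) arises from some $b$ and $W$, which proves (2).

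If $u$ is neutral, then $u(b,W,c)$ depends only on $(x,y,z)$ and on whether $c\in b$. For $(x,y,z)$ in the range of (2), let $w(x,y,z)$ be the gain of an approved candidate minus that of a disapproved one. Let $w=0$ elsewhere. As in \cite{DL23}, we set $h(x,y,z)=\sum_{i=1}^x w(i,y,z)$. Then $u(b,W,c)-u_h(b,W,c)$ does not depend on $c$, so $g_u=g_{u_h}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:steer}}

\begin{proof}
\textbf{Claim (1).} By neutrality, each element of $\Lambda_k$ is attained for every prescribed pair $(W,x)$. Adding profiles thus shows that $\Lambda_k$ is closed under addition. Moreover, $-\bar u(A,W,x)=\sum_{y\notin W^x}\bar u(A,W,y)$, and this sum is non-empty because $k<m$. Hence, $\Lambda_k$ is a group. Since the values $\bar u(A,W,\cdot)$ sum to zero, they are all equal if and only if they all vanish. Thus, step $k$ is trivial if and only if $\Lambda_k=\{0\}$.

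\medskip\noindent
\textbf{Claim (2).} Choose $A$ with $\bar u(A,W,x)=\lambda$. Let $L=\sum_\tau\tau A$, where $\tau$ ranges over the permutations that fix every member of $W^x$. This profile is $W^x$-symmetric. By neutrality, $u(\tau A,W,y)=u(A,W,\tau^{-1}y)$ for all $y\notin W$. For $y\notin W^x$, each of the $m-k$ candidates outside of $W^x$ equals $\tau^{-1}y$ for exactly $(m-k-1)!$ of these permutations. Therefore,
\[
u(L,W,x)-u(L,W,y)=(m-k-1)!\sum_{z\notin W^x}\bigl(u(A,W,x)-u(A,W,z)\bigr)=(m-k-1)!\,\lambda.
\]

\medskip\noindent
\textbf{Claim (3).} Let $\sigma=(c_1,\dots,c_k)$ and $W_i=\{c_1,\dots,c_i\}$. We start with $B=E$ and process the non-trivial steps $i\leq k$ in decreasing order. At step $i$, consider the finitely many differences
\[
\Delta=u(P,W_{i-1},y)-u(P,W_{i-1},c_i),\qquad P\in\{B,A^1+B,\dots,A^t+B\},\quad y\notin W_i.
\]
Each of them satisfies $(m-i+1)\Delta=\bar u(P,W_{i-1},y)-\bar u(P,W_{i-1},c_i)\in\Lambda_i$. A non-zero ordered group has no largest element, so there is a positive $\lambda\in\Lambda_i$ that exceeds all these multiples. Then $\lambda$ also exceeds every $\Delta$. We add $L(\lambda,W_{i-1},c_i)$ to $B$, which makes $c_i$ the unique choice at $W_{i-1}$ in all $t+1$ profiles. The added profile is $W_i$-symmetric. It therefore does not change the choices at $W_i,\dots,W_{k-1}$, and $B$ remains $W$-symmetric. After the last correction, all $t+1$ profiles follow $\sigma$.
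\end{proof}

\subsection{Proof of Proposition~\ref{prop:single}}

We use the following standard fact \cite{Rob85}. If a finite-dimensional $\Q$-vector space carries a total order compatible with addition, then it has an order-preserving $\Q$-linear embedding into a lexicographically ordered space $\R^d$.

\begin{proof}
The case $k=m-1$ is trivial. Otherwise, fix $W\in\Com_k$, and let $X=\Cand\setminus W$ and $n=|X|\geq2$. Let $G$ be the group of permutations that fix every member of $W$. We write $(x\,y)$ for a transposition, where $(x\,x)$ is the identity.

\medskip\noindent
\textbf{Step 1: Extending the domain.} This step follows \cite{You75,DL23}. We identify profiles with their vectors of ballot counts in $V=\Q^{\Bal}$. By symmetry, $g(E,W)=X$. By consistency, $g(\cdot,W)$ is thus unchanged when a profile is multiplied by a positive integer or $E$ is added to it. We can therefore define $\varphi(v)=g(jv+j'E,W)$ for $v\in V$, using any positive integers $j,j'$ for which the argument is a profile. The map $\varphi$ has non-empty values, is invariant under positive scaling, and commutes with $G$. It satisfies $\varphi(v+v')=\varphi(v)\cap\varphi(v')$ whenever this intersection is non-empty.

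Let $K=\{v\in V\colon\varphi(v)=X\}$. This set contains all $G$-invariant vectors, and adding an element of $K$ never changes $\varphi$. For $v\in K$, we get $\varphi(-v)=\varphi(0)=X$. Hence, $K$ is a subspace.

\medskip\noindent
\textbf{Step 2: Reduction to averages.} For $x\in X$, let $p_xv$ be the average of $\tau v$ over all $\tau\in G$ with $\tau x=x$. If $x\in\varphi(v)$, then $\varphi(p_xv)$ is the intersection of the corresponding sets $\tau\varphi(v)$, so $\varphi(p_xv)\subseteq\varphi(v)$. Since $\varphi(v)\neq\emptyset$, it follows that
\begin{equation}\label{eq:null}
v\in K\qquad\text{if $p_xv\in K$ for all $x\in X$.}
\end{equation}
Let $\bar v$ be the average of $\tau v$ over all of $G$. The vector $(x\,y)p_xv$ is the average of $\tau v$ over all $\tau\in G$ with $\tau x=y$. Summing it over all $x\in X$, or over all $y\in X$, gives $n\bar v$. For $x\neq y$, we thus have
\[
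p_yp_xv=\frac1{n-1}\sum_{z\in X\setminus\{y\}}(x\,z)p_xv=\frac{n\bar v-(x\,y)p_xv}{n-1}.
\]
Together with $p_yp_yv=p_yv$, this yields
\[
p_y\sum_{x\in X}p_xv=p_yv+n\bar v-\frac{n\bar v-p_yv}{n-1}=\frac{n}{n-1}\bigl(p_yv+(n-2)\bar v\bigr).
\]
Hence, every $p_y$ maps $v-\frac{n-1}{n}\sum_xp_xv$ to $-(n-2)\bar v\in K$. By \eqref{eq:null}, this vector lies in $K$, so $\varphi(v)=\varphi(\sum_xp_xv)$.

\medskip\noindent
\textbf{Step 3: Ordering the averages.} Fix $c\in X$ and let $M=p_cV$. For $w\in M$, symmetry forces $\varphi(w)$ to be $\{c\}$, $X$, or $X\setminus\{c\}$. We call $w$ positive, null, or negative, respectively. The sum of a positive vector and a positive or null vector is positive, and likewise for negative vectors. Since $0$ is null, $w$ is positive if and only if $-w$ is negative. Thus, $M/(M\cap K)$ is a totally ordered vector space. By the fact above, there is a $\Q$-linear map $\iota\colon M\to\R^d$ such that $\iota(w)$ has the sign of $w$.

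For $v\in V$, let $w_x=(c\,x)p_xv\in M$, and let $w^*$ be one of these vectors with maximal image under $\iota$. The vector $\sum_x(c\,x)w^*$ is $G$-invariant. Step 2 therefore gives
\[
\varphi(v)=\varphi\Bigl(\sum_{x\in X}(c\,x)(w_x-w^*)\Bigr).
\]
The value of $\varphi$ on the summand for $x$ is $X$ if $\iota(w_x)$ is maximal, and $X\setminus\{x\}$ otherwise. These sets have a common element, so $\varphi(v)$ is the set of candidates $x$ that maximize $\iota(w_x)$. Since $\iota(w_x)$ is additive in $v$, the gains $u'(b,W,x)=\iota((c\,x)p_xb)$ represent $g(\cdot,W)$.

\medskip\noindent
\textbf{Step 4: Neutrality.} We construct $u'$ for every $W\in\Com_k$, padding to a common dimension. As in \cite{DL23}, we then let $u(b,W,x)=\sum_\tau u'(\tau b,\tau W,\tau x)$, where $\tau$ ranges over all permutations of $\Cand$, and we let $u=0$ in the other steps. This function is neutral. For a profile $A$, the maximizers of the summand for $\tau$ form the set $\tau^{-1}g(\tau A,\tau W)=g(A,W)$. All summands thus have the same maximizers, and $g_u(A,W)=g(A,W)$.
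\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonneutral}}

We use the following consequence of the representation theorem of Gilboa and Schmeidler \cite{GS03}. Let $X$ be a finite set with $|X|\geq2$. Suppose that each profile $A$ has a complete and transitive relation $\succsim_A$ on $X$ that depends only on the ballot counts, and that the following conditions hold.
\begin{itemize}
\item \emph{Combination:} if $x\succsim_Ay$ and $x\succsim_{A'}y$, then $x\succsim_{A+A'}y$. The conclusion is strict if one of the premises is.
\item \emph{Archimedean property:} if $x\succ_Ay$, then for every $A'$ there is $j$ with $x\succ_{jA+A'}y$.
\item \emph{Diversity:} every strict order of $X$ equals $\succ_A$ for some $A$.
\end{itemize}
Then there is $s\colon\Bal\times X\to\R$ such that $x\succsim_Ay$ if and only if $\sum_{i\in N_A}s(A_i,x)\geq\sum_{i\in N_A}s(A_i,y)$. (Their theorem needs diversity only for lists of up to four elements. It also includes the empty profile, to which we assign complete indifference.)

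\begin{proof}
The ``if'' part was noted in Section~\ref{sec:rules}. For the converse, let $g$ be a consistent generator function of $f$.

\medskip\noindent
\textbf{Step 1: Enforcing a sequence.} This step repeats an argument of \cite{DL23} that does not use neutrality. For a sequence $\rho$ of distinct candidates, let $D_\rho$ be the set of profiles in which each prefix of $\rho$ is the unique winner of its size. For these profiles, the values of $g$ at the prefixes can be read off from $f$, so they depend only on the ballot counts. Applying consistency to one prefix after another shows that $D_\rho$ is closed under addition.

We claim that if $T\in D_\rho$ and $A$ is arbitrary, then $A+jT\in D_\rho$ for all large $j$. This is trivial for the empty sequence. Otherwise, let $\rho'$ be $\rho$ without its last entry. By induction, $A+jT\in D_{\rho'}$ for some $j$. Continuity gives $j'$ such that the set of candidates in $\rho$ wins uniquely in $A+(j+j')T$. This profile lies in $D_{\rho'}$ and hence in $D_\rho$. Adding further copies of $T$ keeps it there.

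\medskip\noindent
\textbf{Step 2: Restricting the choice.} Fix a committee $W$ such that $X=\Cand\setminus W$ has at least two elements. Full non-imposition gives an ordering $\sigma$ of $W$ and, for each non-empty $Y\subseteq X$, a profile $T_Y\in D_\sigma$ with $g(T_Y,W)=Y$.

Let $T\in D_\sigma$ and let $A$ be arbitrary. We claim that $g(A+jT,W)$ is a constant non-empty subset of $g(T,W)$ for all large $j$. Non-emptiness follows from Step 1. Let $x\in g(T,W)$ and $y\in X\setminus g(T,W)$. Then $T+T_{\{x,y\}}\in D_{(\sigma,x)}$, so Step 1 gives $g(A+jT+jT_{\{x,y\}},W)=\{x\}$ for all large $j$. If $y\in g(A+jT,W)$, consistency would place $y$ in this set. Hence, $g(A+jT,W)\subseteq g(T,W)$ for all large $j$. By consistency, further copies of $T$ then have no effect.

\medskip\noindent
\textbf{Step 3: The revealed orders.} Let $\varphi_Y(A)\subseteq Y$ be the eventual value of $g(A+jT_Y,W)$. It depends only on the ballot counts of $A$ and has the following properties.
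\begin{enumerate}[label=(\roman*)]
\item If $\varphi_Y(A)$ and $\varphi_Y(A')$ intersect, their intersection is $\varphi_Y(A+A')$. This follows by applying consistency to $A+jT_Y$ and $A'+jT_Y$.
\item If $Y\subseteq Z$ and $\varphi_Z(A)\cap Y\neq\emptyset$, then $\varphi_Y(A)=\varphi_Z(A)\cap Y$. Indeed, both sides equal $g(A+jT_Y+jT_Z,W)$ for large $j$.
\item If $W\in f(A,|W|)$, then $\varphi_X(A)=g(A,W)$. This follows by applying consistency to $A$ and $jT_X$.
\end{enumerate}
Define $x\succsim_Ay$ by $x\in\varphi_{\{x,y\}}(A)$. Property (ii) is Arrow's choice axiom \cite{Arr59}. It implies that $\succsim_A$ is complete and transitive, and that $\varphi_Y(A)$ consists of the $\succsim_A$-maximal elements of $Y$.

\medskip\noindent
\textbf{Step 4: The representation.} Combination follows from (i). For the Archimedean property, let $x\succ_Ay$. For some $j$, the profile $T=A+jT_{\{x,y\}}$ lies in $D_{(\sigma,x)}$. By Step 1, so does $A'+j'T$ for some $j'$. Further copies of $T_{\{x,y\}}$ leave the choice $\{x\}$ at $W$ unchanged, so $x\succ_{j'A+A'}y$.

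For diversity, let $x_1,\dots,x_n$ be an ordering of $X$ and let $P^i=T_{X\setminus\{x_i\}}$. By (iii), the order for $P^i$ places $x_i$ strictly last and ties all other candidates. Starting from $P^1$, we add copies of $P^i$ for $i=2,\dots,n$ until $x_i$ is strictly below $x_1,\dots,x_{i-1}$. This is possible by the Archimedean property and combination. By combination, these copies do not affect comparisons among the other candidates. The final profile thus has the order $x_1\succ\dots\succ x_n$.

The theorem of Gilboa and Schmeidler now gives a function $s$, and we set $u(b,W,x)=s(b,x)$. We do this for every $W$ with $|W|\leq m-2$ and set $u=0$ in step $m$. By Step 3, $g_u(A,W)=g(A,W)$ whenever $W\neq\Cand$ wins in $A$. Induction on the committee size shows that $f=f_u$.
\end{proof}

\end{document}
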